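\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rt}{\rightarrow}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\st}{\mathsf}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\en}{\operatorname{end}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\ct}{\operatorname{ct}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
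\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Higher Hilbert coefficients of syzygy modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Noetherian local ring, $I$ an $\m$-primary ideal and $M$ a module of finite complete intersection dimension and complexity $c\geq 1$. We show that $j\mapsto e_i^I(\Syz_j^A(M))$ is always of quasi-polynomial type if and only if $i\leq 2$ or $c=1$. This extends a theorem of Puthenpurakal, shows that its range of $i$ is optimal, and answers a question of Puthenpurakal and Sahoo in the negative. The counterexamples are maximal Cohen-Macaulay modules over monomial complete intersections, with $I=\m$. For every $i\geq 3$ we prove that the function is $O(j^{c2^{i-3}})$. When $c\geq 2$ this bound is sharp for $i=3$, and any valid exponent must grow exponentially with $i$.
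\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring of dimension $d$ and let $I$ be an $\m$-primary ideal. For a finitely generated $A$-module $N$, define a polynomial $h_I(N,z)$ and integers $e_i^I(N)$, $i\geq 0$, by
\[
\sum_{n\geq 0}\ell(I^nN/I^{n+1}N)z^n=\frac{h_I(N,z)}{(1-z)^d},\qquad h_I(N,z)=\sum_{i\geq 0}e_i^I(N)(z-1)^i .
\]
Then $\ell(N/I^{n+1}N)=\sum_{i=0}^d(-1)^ie_i^I(N)\binom{n+d-i}{d-i}$ for $n\gg0$. So when $\dim N=d$ these are the usual \emph{Hilbert coefficients} of $N$.

Let $M$ be a finitely generated module of finite CI-dimension \cite{AGP}, for instance any finitely generated module over a complete intersection. Its Betti numbers grow like $j^{c-1}$, where $c=\cx M$ is its complexity. Puthenpurakal \cite[Theorem 1.2]{Pu} proved that for $i=0,1,2$ the function $j\mapsto e_i^I(\Syz_j^A(M))$ is of quasi-polynomial type with period two and degree $\leq c-1$. He assumed that $A$ is Cohen-Macaulay, that $M$ is maximal Cohen-Macaulay (MCM), and that $M$ has finite GCI-dimension, a restricted form of finite CI-dimension.

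Puthenpurakal and Sahoo \cite[Question 1.1(a)]{PS} ask whether the same holds for all $i$ over a complete intersection, and they record this as open for $i\geq3$. The later results that we know of \cite{PS,Pu25} bound the regularity of the associated graded modules of the syzygies under additional hypotheses. In this paper we settle the question. Our first result removes the three assumptions above and gives a bound for every $i$.

\begin{theorem}\label{upper}
Let $(A,\m)$ be a Noetherian local ring of dimension $d$ and $I$ an $\m$-primary ideal. Let $M$ be a finitely generated $A$-module of finite CI-dimension and complexity $c\geq1$.
\begin{enumerate}[\rm (1)]
\item If $i\leq2$, or $c=1$, or $d\leq 1$, then $j\mapsto e_i^I(\Syz^A_j(M))$ is of quasi-polynomial type with period two and degree $\leq c-1$.
\item If $i\geq3$ then $e_i^I(\Syz_j^A(M))=O(j^{c2^{i-3}})$. In particular $e_3^I(\Syz_j^A(M))=O(j^c)$.
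\end{enumerate}
\end{theorem}

Next we show that, outside the range of (1), the period, the degree bound and quasi-polynomiality itself can all fail. For a field $k$ set
\[
A_{d,c}=k[[x_1,\ldots,x_d,y_1,\ldots,y_c]]/(y_1^4,\ldots,y_c^4).
\]

\begin{theorem}\label{lower}
Let $d\geq3$, $c\geq2$ and $A=A_{d,c}$. For each statement below there is an MCM $A$-module $M$ of complexity $c$ such that $f(j)=e_d^\m(\Syz^A_j(M))$ satisfies it.
\begin{enumerate}[\rm (1)]
\item $f$ is not $o(j^{c+d-3})$.
\item $f$ is not of quasi-polynomial type with period $\pi$, where $\pi\geq1$ is given in advance.
\item $f$ is not of quasi-polynomial type with any period. Here, if $(d,c)=(3,2)$, we assume that $k$ has characteristic $p>0$ and is not algebraic over $\mathbb{F}_p$.
\item $f$ is not $o(j^{2^r})$, where $d\geq5$ and $r=\lfloor(d-5)/2\rfloor$.
\end{enumerate}
\end{theorem}

For example, over $A_{3,2}$ there is an explicit module with linearly growing Betti numbers and $e_3^\m(\Syz_j^A(M))=-j^2/4+O(j)$; see Remark \ref{explicit}. The two theorems together give the following classification.

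\begin{corollary}
Fix $i\geq0$ and $c\geq1$. Consider the functions $j\mapsto e_i^I(\Syz_j^A(M))$, for all $A,I,M$ as in Theorem \ref{upper} with $\cx M=c$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $i\leq2$ or $c=1$.
\item All these functions are of quasi-polynomial type with period two.
\item All these functions are of quasi-polynomial type with some period.
\item All these functions are $O(j^{c-1})$.
\end{enumerate}
Let $\gamma(i,c)$ be the infimum of the $\gamma$ for which all these functions are $O(j^\gamma)$. If $i\geq3$ and $c\geq2$ then
\[
\max\{c+i-3,\ 2^{\lfloor(i-5)/2\rfloor}\}\ \leq\ \gamma(i,c)\ \leq\ c\,2^{i-3}.
\]
In particular $\gamma(3,c)=c$.
\end{corollary}

Two finer points are not decided here. We do not determine $\gamma(i,c)$ exactly for $i\geq4$. We also do not know whether the case $(i,c)=(3,2)$ is always of quasi-polynomial type in equal characteristic zero, although by Theorem \ref{lower}(2) no single period can work.

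Several ideas come from earlier work. The use of $\bigoplus_n\Tor^A_j(M,A/I^{n+1})$ and the argument for $e_2$ are from \cite{Pu}; we carry them out with Koszul complexes. The recursion in section five is Mumford's, in the form given by Caviglia and Sbarra \cite{CS}. The construction in section six generalizes the modules with which Chardin, Ghosh and Nemati \cite{CGN} showed that the regularity of Tor can behave erratically. Obtaining irrational limits from the ample cone of a surface is an idea of Cutkosky \cite{C}, applied to lengths of local cohomology in \cite{CHST}. In section eight we use an example of Lech \cite{L} and a version of the construction of Mayr and Meyer \cite{MM}, with two counters per level as in Yap \cite{Y}.

The paper is arranged as follows. Section two contains preliminaries. In section three we express $h_I(\Syz_j^A(M),z)$ through certain modules of finite length. We study the two-dimensional case in section four and prove Theorem \ref{upper} in section five. In section six we show that the top local cohomology of any finitely generated bigraded module can be read off from Hilbert coefficients of syzygies. Theorem \ref{lower} is deduced from this in sections seven and eight.

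\section{Preliminaries}

In this section we fix notation and record the general facts used later.

\medskip
\textbf{I:} \textit{Quasi-polynomials and graded modules.}

A function of $j$ is of \emph{quasi-polynomial type with period $\pi$} if, on each residue class modulo $\pi$, it agrees for $j\gg0$ with a polynomial over $\Q$. Once $c$ is fixed, we call it \emph{tame} if this holds with $\pi=2$ and polynomials of degree $\leq c-1$.

For a graded module $W$ we write $\HS(W)=\sum_n\ell(W_n)z^n$, and $\HP(W,-)$ denotes the Hilbert polynomial. If $W$ has finite length then $\en W$ is its top nonzero degree. We set $\en 0=\reg0=0$.

\begin{para}\label{filter}
Let $A_0$ be an Artin local ring and $W$ a finitely generated graded module over $A_0[X_1,\ldots,X_d]$, with $W_n=0$ for $n<0$. Let $W^\circ$ be its largest submodule of finite length. Let $X$ be a \emph{filter-regular} linear form, that is, assume $\kappa=(0:_WX)$ has finite length. Then $X$ is regular on $W/W^\circ$, and the following facts are standard; see \cite{CS} and \cite[Chapter 18]{BS}.
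\begin{enumerate}[\rm (1)]
\item $W^\circ/XW^\circ$ embeds in $(W/XW)^\circ$, and its length is $\ell(\kappa)$.
\item $\en W^\circ=\en\kappa$, and hence $\ell(W^\circ)\leq(1+\en\kappa)\,\ell(\kappa)$.
\item $\reg W\leq\max\{\en\kappa,\reg(W/XW)\}$, and $W$ is generated in degrees $\leq\reg W$.
\end{enumerate}
\end{para}

\textbf{II:} \textit{Base change.}

\begin{para}\label{base}
Let $M$ have finite CI-dimension and complexity $c$. By \cite[Theorem 5.10]{AGP} there is a flat local map $A\rt A'=Q/(f_1,\ldots,f_c)$, where $Q$ is local, $f_1,\ldots,f_c$ is a $Q$-regular sequence, and $\projdim_Q(M\otimes_AA')<\infty$. Localize at a minimal prime of $\m A'$. Then replace the local ring $(Q,\mathfrak n)$ by $Q[[s]]_{\mathfrak nQ[[s]]}$.

The resulting map $A\rt A'$ is flat and local with Artinian closed fibre. So it preserves dimension and minimal resolutions, and it multiplies lengths by a constant. In proving Theorem \ref{upper} we may therefore assume that $A=Q/(f_1,\ldots,f_c)$, that $\projdim_QM<\infty$, and that the residue field is uncountable.
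\end{para}

\textbf{III:} \textit{Eisenbud operators.}

\begin{para}\label{tame}
In the setting of \ref{base}, the Shamash-Eisenbud construction \cite[Theorem 7.2]{E} gives a free resolution $\mathbb F$ of $M$ over $A$, possibly not minimal, with commuting chain maps $t_1,\ldots,t_c$ of degree $-2$. Moreover $\Hom_A(\mathbb F,A)$ is a finitely generated free module over $A[t]=A[t_1,\ldots,t_c]$.

Let $V$ be a graded $A[t]$-subquotient of a finite direct sum of shifts of modules $\mathbb F\otimes_AE$, with $\ell(E)<\infty$. Its graded Matlis dual $V^\vee$ is then finitely generated over $A[t]$ and killed by a power of $\m$. Thus $j\mapsto\ell(V_j)$ is tame. In particular the Betti numbers $\beta_j$ of $M$ are tame.
\end{para}

\textbf{IV:} \textit{A vanishing lemma.}

\begin{lemma}\label{vanish}
Let $A_0$ be an Artin local ring. Let $K$ be a finitely generated bigraded module over $A_0[Y_1,Y_2,t_1,\ldots,t_c]$, where $\deg Y_l=(1,0)$ and $\deg t_l=(0,1)$. Let $\K_j$ be the sheaf on $\Pb^1_{A_0}$ associated to $K_{(*,j)}$. Assume that for each $j$ we have $H^0(\K_j(-n))=0$ for $n\gg0$. Then there is a constant $\theta$ such that $H^0(\K_j(-n))=0$ whenever $j\gg0$ and $n>\theta j$.
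\end{lemma}

\begin{proof}
Let $\K$ be the sheaf of $K$ on $\Pb^1\times\Pb^{c-1}$ and let $\phi$ be the first projection. For $j\gg0$ we have $\K_j=\phi_*\K(0,j)$. A nonzero subsheaf of $\K$ supported in a closed fibre of $\phi$ would give, for $j\gg0$, a nonzero subsheaf of $\K_j$ of finite length. The hypothesis excludes this. So the closure $Z$ of each associated point of $\K$ dominates $\Pb^1$.

Now $\K$ has a finite filtration whose factors are torsion-free sheaves on these varieties $Z$. Each factor embeds in a finite sum of copies of some $\Oc_Z(a,a)$. Set $e=\dim Z$ and $\lambda=\Oc_Z(1,1)$. A nonzero section of $\Oc_Z(a-n,a+j)$ defines an effective divisor, so
\[
(a-n)\big(\Oc_Z(1,0)\cdot\lambda^{e-1}\big)+(a+j)\big(\Oc_Z(0,1)\cdot\lambda^{e-1}\big)\geq0 .
\]
The first intersection number is positive because $Z$ dominates $\Pb^1$. This bounds $n$ by a linear function of $j$. The lemma follows from the left exactness of $H^0$.
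\end{proof}

\section{The modules $T_j^{(p)}$}

In this section and the next two we work in the setting of \ref{base}, and we put $M_j=\Syz_j^A(M)$.

\begin{para}\label{defT}
Let $\R=A[Iu]$ be the Rees algebra. The sequence
\[
0\rt\R\rt A[u]\rt L(-1)\rt0
\]
makes $L=\bigoplus_{n\geq0}A/I^{n+1}$ a graded $\R$-module. A reduction of $I$ with $d$ generators makes $\R$ finite over a polynomial ring in $d$ variables over $A$. Let $X_1,\ldots,X_d$ be a basis of the linear forms of that ring, and let $K(-;-)$ denote the graded Koszul complex. For $0\leq p\leq d$ set
\[
T_j^{(p)}=H_j\big(\mathbb F\otimes_AK(X_{p+1},\ldots,X_d;L)\big).
\]
Thus $T_j^{(d)}=\Tor^A_j(M,L)$. The sum $\bigoplus_jT_j^{(p)}$ is a module over $A[X,t]$, and \ref{tame} applies to it in each fixed internal degree $n$.

The complex $\mathbb F\otimes K(X_{p+1},\ldots,X_d;A[u])$ computes Koszul homology of $M[u]$, so it is exact in homological degrees $>d$. Hence for $j\geq d+2$ we have
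\[
T_j^{(p)}(-1)\cong H_{j-1}\big(\mathbb F\otimes_AK(X_{p+1},\ldots,X_d;\R)\big).
\]
So $T_j^{(p)}$ is finitely generated over $A[X]$, and it is killed by a power of $\m$. The complex $K(X_1,\ldots,X_d;\R)$ is exact in large internal degrees. Therefore there is an $n_0$ such that
\begin{equation}\label{n0}
(T_j^{(0)})_n=0\quad\text{for all } n\geq n_0\text{ and all }j\geq d+2 .
\end{equation}

The residue field is uncountable, and $T_j^{(p)}$ depends only on $X_{p+1},\ldots,X_d$. So we may choose $X_d,X_{d-1},\ldots,X_1$ in turn so that $X_p$ is filter-regular on $T_j^{(p)}$ for all $j\geq d+2$. Put
\[
\kappa_j^{(p)}=(0:_{T_j^{(p)}}X_p).
\]
From now on $j\geq d+3$. The long exact sequence of a mapping cone gives
\begin{equation}\label{cone}
0\rt T_j^{(p)}/X_pT_j^{(p)}\rt T_j^{(p-1)}\rt\kappa_{j-1}^{(p)}(-1)\rt0 .
\end{equation}
\end{para}

\begin{para}\label{one}
Take $p=1$ in \eqref{cone}. By \eqref{n0}, the modules $T_j^{(1)}/X_1T_j^{(1)}$ and $\kappa_j^{(1)}(-1)$ vanish in degrees $\geq n_0$. By \ref{filter}, so does $(T_j^{(1)})^\circ$, and $\reg T_j^{(1)}$ is bounded. By \ref{tame} we get $\ell((T_j^{(1)})^\circ)=O(j^{c-1})$.
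\end{para}

\begin{proposition}\label{formula}
There are polynomials $g_j(z)$ of bounded degree, whose coefficients are tame functions of $j$, such that
\[
h_I(M_j,z)=g_j(z)-z\sum_{p=2}^d(1-z)^p\HS(\kappa_j^{(p)}).
\]
\end{proposition}

\begin{proof}
The exact sequence
\[
0\rt T^{(d)}_{j+1}\rt M_{j+1}\otimes L\rt L^{\beta_j}\rt M_j\otimes L\rt0
\]
gives
\[
h_I(M_j,z)+h_I(M_{j+1},z)=\beta_jh_I(A,z)+(1-z)^{d+1}\HS(T_{j+1}^{(d)}).
\]
By \eqref{cone},
\[
(1-z)\HS(T^{(p)}_{j+1})=\HS(T^{(p-1)}_{j+1})-z\HS(\kappa_{j+1}^{(p)})-z\HS(\kappa_j^{(p)}).
\]
Set $G_j=h_I(M_j,z)+z\sum_{p=1}^d(1-z)^p\HS(\kappa_j^{(p)})$. Combining the two identities yields
\[
G_j+G_{j+1}=\beta_jh_I(A,z)+(1-z)\HS(T_{j+1}^{(0)}).
\]
By \eqref{n0} and \ref{tame}, the right side has bounded degree and tame coefficients. So the $G_j$ have bounded degree, and their coefficients are of quasi-polynomial type with period two.

A fixed coefficient of $G_j$ is a fixed linear combination of finitely many of the numbers $\ell(M_j/I^nM_j)$ and $\ell((\kappa_j^{(p)})_n)$. Each of these is $O(j^{c-1})$, so the coefficient is tame. Finally, the term with $p=1$ in $G_j$ has bounded degree and tame coefficients, by \ref{one} and \ref{tame}. Subtracting it gives $g_j$.
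\end{proof}

\section{Dimension two}

In this section $d\geq2$, and we study $T_j=T_j^{(2)}$, a module of dimension at most two. Put $W_j=T_j^\circ$. Then $\bigoplus_jW_j$ is stable under the operators $t_l$.

\begin{lemma}\label{two-length}
The function $j\mapsto\ell(\kappa_j^{(2)})$ is tame.
\end{lemma}

\begin{proof}
By \ref{filter}(1) we have $\ell(\kappa_j^{(2)})=\ell(W_j/X_2W_j)$. By \ref{filter}(1) and \eqref{cone}, $W_j/X_2W_j$ embeds in $(T_j^{(1)})^\circ$. So it vanishes in degrees $\geq n_0$. Apply \ref{tame} in each of the remaining degrees.
\end{proof}

The next estimate is what makes the bound for $e_3$ sharp.

\begin{proposition}\label{two-end}
We have $\en\kappa_j^{(2)}=O(j)$.
\end{proposition}

\begin{proof}
By \ref{filter}(2) we must bound $\en W_j$. For Koszul homology there is an exact sequence
\[
0\rt\big(\kappa_j^{(2)}/X_1\kappa_j^{(2)}\big)(-1)\rt H_1(X_1,X_2;T_j)\rt(0:_{T_j/X_2T_j}X_1)(-1)\rt0 .
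\]
By \eqref{cone}, the left term is a quotient of $T^{(1)}_{j+1}/X_1T^{(1)}_{j+1}$ and the right term embeds in $\kappa_j^{(1)}(-1)$. Both vanish in degrees $\geq n_0$, by \ref{one}. Since $X_2$ is regular on $T_j/W_j$, we have $H_2(X_1,X_2;T_j/W_j)=0$. So $H_1(X_1,X_2;W_j)$ vanishes in degrees $\geq n_0$. We saw above that $W_j/X_2W_j$ does too.

Let $U_n=\bigoplus_{j\geq d+3}(W_j)_n^\vee$. By \ref{tame} this is a finitely generated $A[t]$-module killed by a power of $\m$. We have $A[t]$-linear maps $X_1,X_2\colon U_n\rt U_{n-1}$. The two vanishing statements say that for $n\geq n_0$ the map $X_2$ is injective, and that $w\mapsto(X_1w,X_2w)$ identifies $U_n$ with
\[
\{(v,v')\in U_{n-1}^2\mid X_2v=X_1v'\}.
\]
By induction on $s$, the map $w\mapsto(X_1^{s-l}X_2^lw)_{0\leq l\leq s}$ therefore gives
\begin{equation}\label{chains}
U_{n_0+s}\cong\{(v_0,\ldots,v_s)\in U_{n_0}^{s+1}\mid X_2v_l=X_1v_{l+1}\text{ for }0\leq l<s\}.
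\end{equation}

Let $Y_1,Y_2$ be new variables. The map
\[
Y_2X_2-Y_1X_1\colon U_{n_0}[Y_1,Y_2](-1)\rt U_{n_0-1}[Y_1,Y_2]
\]
is injective because $X_2$ is. Let $\K_j$ be the sheaf on $\Pb^1$ given by the $j$-th component of its cokernel. Then $H^0(\K_j(-s-1))$ is the kernel of
\[
(U_{n_0})_j\otimes H^1(\Oc(-s-2))\rt(U_{n_0-1})_j\otimes H^1(\Oc(-s-1)).
\]
In the monomial bases, this kernel is the $j$-th component of the right side of \eqref{chains}. So
\[
H^0(\K_j(-s-1))\cong(W_j)^\vee_{n_0+s}.
\]
For fixed $j$ this vanishes for $s\gg0$. Lemma \ref{vanish}, applied to even and odd $j$ separately, now gives $\en W_j=O(j)$.
\end{proof}

\section{Upper bounds}

In this section we bound the remaining modules $\kappa_j^{(p)}$ and prove Theorem \ref{upper}.

\begin{lemma}\label{recursion}
For $3\leq p\leq d$, both $\ell(\kappa_j^{(p)})$ and $\en\kappa_j^{(p)}$ are $O(j^{c2^{p-3}})$.
\end{lemma}

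\begin{proof}
Write $\lambda_p(j)=\ell((T_j^{(p)})^\circ)$ and $\rho_p(j)=\reg T_j^{(p)}$. From \ref{filter} and \eqref{cone} we get
\begin{align*}
\ell(\kappa_j^{(p)})&\leq\lambda_{p-1}(j),\\
\lambda_p(j)&\leq(1+\en\kappa_j^{(p)})\,\ell(\kappa_j^{(p)}),\\
\rho_p(j)&\leq\max\{\en\kappa_j^{(p)},\ \rho_{p-1}(j),\ \en\kappa_{j-1}^{(p)}+2\}.
\end{align*}
Also $\kappa_j^{(p)}(-1)$ is a quotient of $T_{j+1}^{(p-1)}$, so it is generated in degrees $\leq\rho_{p-1}(j+1)$. It is then nonzero in every degree between that bound and its end. Hence
\[
\en\kappa_j^{(p)}\leq\rho_{p-1}(j+1)+\ell(\kappa_j^{(p)}).
\]

By \ref{one} and Proposition \ref{two-end} we have $\rho_2=O(j)$ and $\lambda_2=O(j^c)$. If $\rho_{p-1}$ and $\lambda_{p-1}$ are $O(j^a)$, the four inequalities show that $\ell(\kappa_j^{(p)})$, $\en\kappa_j^{(p)}$ and $\rho_p$ are $O(j^a)$, and that $\lambda_p=O(j^{2a})$. The lemma follows by induction on $p$.
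\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Proposition \ref{formula}, $e_i^I(M_j)$ is the sum of a tame function and
\[
-\sum_{p=2}^{\min\{i,d\}}(-1)^p\sum_n\binom{n+1}{i-p}\ell\big((\kappa_j^{(p)})_n\big).
\]

(1) This sum is empty if $i\leq1$ or $d\leq1$. Otherwise, for $i=2$ it is $-\ell(\kappa_j^{(2)})$, which is tame by Lemma \ref{two-length}. If $c=1$ then $t_1\colon\mathbb F_{j+2}\rt\mathbb F_j$ is bijective for $j\gg0$. So $\kappa^{(p)}_{j+2}\cong\kappa^{(p)}_j$ for $j\gg0$, and the sum is eventually periodic with period two.

(2) The $p$-th term has absolute value at most $(1+\en\kappa_j^{(p)})^{i-p}\ell(\kappa_j^{(p)})$. For $p=2$ this is $O(j^{c+i-3})$, by section four. For $p\geq3$ it is $O(j^{c2^{p-3}(i-p+1)})$, by Lemma \ref{recursion}. All these exponents are at most $c2^{i-3}$.
\end{proof}

\section{Syzygies with prescribed Hilbert coefficients}

In the rest of the paper $k$ is a field, $c\geq2$, $A=A_{d,c}$ and $I=\m$. We write $e_d$ for $e_d^\m$. Let $S=k[x_1,\ldots,x_d]$, and give $S[t]=S[t_1,\ldots,t_c]$ the bigrading $\deg x_l=(1,0)$, $\deg t_l=(0,1)$.

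\begin{para}
Let $D=k[t_1^{-1},\ldots,t_c^{-1}]$ be the module of inverse polynomials over $k[t]$, and let $D_m$ be its component of degree $-m$. For a finitely generated bigraded $S[t]$-module $N$ set
\[
\Gamma_m(N)=(N\otimes_{k[t]}D)_{(*,-m)}\cong H^c_{(t)}(N)_{(*,-m-c)}\cong H^{c-1}\big(\Pb^{c-1}_S,\wt N(-m-c)\big).
\]
This is a finitely generated graded $S$-module, and it is zero for $m\ll0$. The functor $\Gamma_m$ is right exact.
\end{para}

\begin{theorem}\label{realize}
Let $N$ be the cokernel of a matrix $\Phi_0\colon S[t](-1,-1)^{a_0}\rt S[t]^b$ of bilinear forms, with $b\geq1$. There is an MCM $A$-module $M$ of complexity $c$ such that the function
\[
j\mapsto(-1)^de_d(\Syz_j^A(M))-\sum_m\binom{c}{j-2m}\HP(\Gamma_m(N),-1)
\]
is tame.
\end{theorem}

\begin{proof}
We work over the graded ring $S[y_1,\ldots,y_c]/(y_1^4,\ldots,y_c^4)$, again denoted $A$, and complete at the end.

\emph{Step 1: the resolution.} Let $K$ be the tensor product of the $c$ complexes $\cdots\xrightarrow{y_l^2}A\xrightarrow{y_l^2}A$. It is the minimal resolution of $A/(y_1^2,\ldots,y_c^2)$. The module $K_j$ has a basis $\varepsilon_\alpha$, where $\alpha\in\mathbb N^c$ and $|\alpha|=j$.

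Let $t_l$ lower $\alpha_l$ by two, and let it act as zero if $\alpha_l<2$. The $t_l\colon K_{j+2}\rt K_j$ are commuting surjective chain maps. The modules $Z_j=\coker(K_{j+1}\rt K_j)$ are extended from $A/(x)$, so they are free over $S$.

Enlarge $\Phi_0$ to a $b\times a$ matrix $\Phi$ over $A[t]$ by appending the columns of the scalar matrices $y_lt_1\cdot\mathrm{Id}_b$, for $1\leq l\leq c$. Then $\Phi$ defines a chain map $K_{j+2}^a\rt K_j^b$. For $j\geq0$ set
\[
F_j=K_j^b\oplus K_{j+1}^a,\qquad\partial(v,w)=(\partial v+\Phi w,\,-\partial w).
\]
The complex $F$ is an extension of two complexes that are exact in positive degrees, and its entries lie in $\m$. So it is the minimal resolution of $M=H_0(F)$, and $\cx M=c$. Put $M_j=\coker(F_{j+1}\rt F_j)\cong\Syz_j^A(M)$. There are exact sequences
\begin{equation}\label{ext}
0\rt Z_j^b\rt M_j\rt Z_{j+1}^a\rt0 .
\end{equation}
Thus $M_j$ is free over $S$, and so it is MCM.

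\emph{Step 2: the $\m$-adic filtration.} Fix $j$. Grade $F_j$ by placing the basis of $K_j^b$ in degree $1$ and the basis of $K_{j+1}^a$ in degree $0$. The entries of $\Phi$ are linear in $x,y$, and those of the differential of $K$ are quadratic. So the image of each basis element of $F_{j+1}$ is homogeneous. Hence $M_j$ is graded and generated in degrees $0$ and $1$.

Let $M_j'$ be the submodule generated in degree $0$. Then
\[
\m^{n+1}M_j=(M_j')_{n+1}\oplus(M_j)_{\geq n+2},
\]
and therefore
\begin{equation}\label{hs}
\ell(M_j/\m^{n+1}M_j)=\sum_{\nu\leq n}\dim_k(M_j)_\nu+\dim_k(M_j/M_j')_{n+1}.
\end{equation}

Now $M_j/M_j'=K_j^b/(\partial K_{j+1}^b+\Phi K_{j+2}^a)$. The appended columns have image $(y)K_j^b$, which contains $\partial K_{j+1}^b$. So $M_j/M_j'$ is the cokernel of $\Phi_0$ acting on $K/(y)K$. Write $\alpha=2\beta+\eta$ with $\eta\in\{0,1\}^c$, and identify $\varepsilon_\alpha$ with $t^{-\beta}$. This splits $K/(y)K$ into copies of $S\otimes_kD$, one for each $\eta$. Hence
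\begin{equation}\label{quot}
(M_j/M_j')(1)\cong\bigoplus_m\Gamma_m(N)^{\binom c{j-2m}}.
\end{equation}

\emph{Step 3: the last coefficient.} For $n\gg0$ each term of \eqref{hs} is a polynomial in $n$. Evaluate these polynomials at $n=-1$. The left side gives $(-1)^de_d(M_j)$. By \eqref{quot}, the last term gives the sum in the statement.

By \eqref{ext}, the remaining term has generating function
\[
\frac{bz\HS(\overline Z_j)+a\HS(\overline Z_{j+1})}{(1-z)^{d+1}},\qquad\text{where }\overline Z_j=Z_j/(x)Z_j .
\]
The numerator has degree at most $3c+1$. Its coefficients are tame by the argument of \ref{tame}, applied to $K$. So this term contributes a tame function.
\end{proof}

\begin{para}\label{V}
We consider sequences of rational numbers indexed by $m\gg0$, and we identify two of them if they eventually agree. Let $\V$ be the smallest $\Q$-vector space of such sequences that is closed under the shifts $m\mapsto m\pm1$ and contains
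\begin{itemize}
\item the polynomials of degree $\leq c-1$;
\item the sequence $m\mapsto e_d(\Syz^A_{2m}(M))$, for every MCM $A$-module $M$ of complexity $c$.
\end{itemize}
Replacing $M$ by $\Syz_1^A(M)$ shows that $\V$ also contains $m\mapsto e_d(\Syz^A_{2m+1}(M))$.

Consider any one of the following properties: being $o(j^\gamma)$ for a given $\gamma>c-1$; being of quasi-polynomial type with a given period; being of quasi-polynomial type. If all the functions $j\mapsto e_d(\Syz_j^A(M))$ have this property, then so does every member of $\V$. \emph{So to prove Theorem \ref{lower} it is enough to find sequences in $\V$ without these properties.}
\end{para}

For a rational function $G(z)$, let $\ct G$ be the constant term of its Laurent expansion in powers of $1-z$. If $W$ is a finitely generated graded module over a polynomial ring and $x$ is a new variable, then $\ct\HS(W)=\HP(W[x],-1)$. If $W$ has finite length, this number is $\ell(W)$.

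\begin{corollary}\label{inV}
Let $n<d$ and $2\leq c'\leq c$. Let $N$ be any finitely generated bigraded module over $k[x_1,\ldots,x_n,t_1,\ldots,t_{c'}]$, and form $\Gamma_m(N)$ over this ring. Then $m\mapsto\ct\HS(\Gamma_m(N))$ belongs to $\V$.
\end{corollary}

\begin{proof}
First let $N$ be as in Theorem \ref{realize}, and put $f(m)=\HP(\Gamma_m(N),-1)$. Write $(1+v)^c=P_0(v^2)+vP_1(v^2)$, and let $(\sigma f)(m)=f(m-1)$. Taking $j$ even and then odd in Theorem \ref{realize} shows that $P_0(\sigma)f$ and $P_1(\sigma)f$ lie in $\V$. A common root $v^2$ of $P_0$ and $P_1$ would give $1+v=1-v=0$. So $P_0$ and $P_1$ are coprime, and $f\in\V$.

Next let $N$ be any finitely generated bigraded $S[t]$-module. For $p,q\gg0$ the module $N'=N_{\geq(p,q)}(p,q)$ has generators in degree $(0,0)$ and relations in degrees $\leq(1,1)$. Indeed, this holds for free modules, because powers of $(x)$ and of $(t)$ are linearly presented. The general case follows by truncating a presentation of $N$.

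Let $N''$ have the same generators as $N'$ and only the relations of degree $(1,1)$. Then $N''$ and $N'$ agree in degrees $\geq(1,1)$. Since $\Gamma_m$ depends only on large $t$-degrees, we get $\Gamma_m(N'')_\nu\cong\Gamma_{m-q}(N)_{\nu+p}$ for $\nu\geq1$. By the first paragraph, $m\mapsto\HP(\Gamma_m(N),p-1)$ lies in $\V$ for every $p\gg0$. These Hilbert polynomials have degree $<d$. So, by interpolation, $m\mapsto\HP(\Gamma_m(N),-1)$ lies in $\V$.

Finally let $N$ be as in the statement. Regard $N[x_{n+1},t_{c'+1},\ldots,t_c]$ as an $S[t]$-module on which $x_{n+2},\ldots,x_d$ act as zero. Adjoining one variable $t_l$ replaces $\Gamma_m$ by $\bigoplus_{m'\leq m}\Gamma_{m'}$. So $\V$ contains the $(c-c')$-fold partial sums of $m\mapsto\HP(\Gamma_m(N)[x_{n+1}],-1)$. Now apply $(1-\sigma)^{c-c'}$.
\end{proof}

\section{Large periods and irrational limits}

In this section we prove parts (1) and (2) of Theorem \ref{lower}, and part (3) for $(d,c)\neq(3,2)$.

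\begin{para}\label{pencil}
Let $Y$ be a smooth projective variety over $k$ with a finite surjective map to $\Pb^{e-1}$, $e\geq2$. Let $H$ be the pullback of a hyperplane. Let $s_1,s_2\in H^0(Y,C)$ be sections of an ample divisor $C$ whose zero divisors have no common component. For any divisor $G$ we have
\begin{equation}\label{sec}
\{(g_0,\ldots,g_n)\in H^0(G)^{n+1}\mid s_1g_l=s_2g_{l+1}\text{ for }0\leq l<n\}\cong H^0(G-nC).
\end{equation}
Indeed $s_1^ng_0=s_2^ng_n$, which forces $g_l=s_1^ls_2^{n-l}g$ for a unique section $g$.

The modules $R=\bigoplus_{m\geq0}H^0(mH)$ and $R'=\bigoplus_{m\geq0}H^0(mH-C)$ are finite over the coordinate ring $k[t_1,\ldots,t_e]$ of $\Pb^{e-1}$. Put
\[
N=\coker\Big(R'[x_1,x_2](-1,0)\xrightarrow{x_1s_1-x_2s_2}R[x_1,x_2]\Big).
\]
By Serre duality, $\Gamma_m(R)$ is dual to $H^0(G)$ and $\Gamma_m(R')$ is dual to $H^0(G+C)$, where $G=K_Y+(m+e)H$. So $\Gamma_m(N)_n$ is dual to the left side of \eqref{sec}, and
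\begin{equation}\label{dimG}
\dim_k\Gamma_m(N)_n=h^0\big(K_Y+(m+e)H-nC\big)\qquad(n\geq0).
\end{equation}
\end{para}

\begin{proof}[Proof of Theorem \ref{lower}(1) and (2)]
Take $Y=\Pb^{c-1}$, $s_1=t_1^r$ and $s_2=t_2^r$. Then \eqref{dimG} reads $\dim_k\Gamma_m(N)_n=\dim_kk[t]_{m-rn}$.

(1) Let $r=1$, and apply Corollary \ref{inV} to $N[x_3,\ldots,x_{d-1}]$. Up to sign, the resulting member of $\V$ is
\[
\sum_{n=0}^m\binom n{d-3}\binom{m-n+c-1}{c-1}=\binom{m+c}{c+d-3}.
\]
It is not $o(m^{c+d-3})$.

(2) Choose $r$ not dividing $\pi$. The sequence $\ell(\Gamma_m(N))$ lies in $\V$, and
\[
\sum_m\ell(\Gamma_m(N))v^m=\frac1{(1-v)^c(1-v^r)} .
\]
This has a pole at a primitive $r$-th root of unity. So the sequence is not of quasi-polynomial type with period $\pi$.
\end{proof}

\begin{remark}\label{explicit}
Let $d=3$, and apply Theorem \ref{realize} directly to the $1\times1$ matrix $\Phi_0=(x_1t_1-x_2t_2)$. By the computation above, $\HP(\Gamma_m(N),-1)=\binom{m+c}c$. So the module constructed there satisfies
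\[
e_3(\Syz_j^A(M))=-\frac{j^c}{2\,c!}+O(j^{c-1}).
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{lower}(3) for $(d,c)\neq(3,2)$]
Let $E$ be an elliptic curve over $k$ and $Y=E\times E$. Let $F_1,F_2$ be fibres of the two projections and $\Delta$ the diagonal. These curves have self-intersection $0$ and pairwise intersection $1$. Set
\[
H=a(F_1+F_2),\qquad C=a(F_1+2F_2+\Delta).
\]
Both divisors are ample. By Noether normalization, for a suitable $a\geq1$ they fit the setting of \ref{pencil} with $e=3$. We have $H^2=2a^2$, $H\cdot C=5a^2$ and $C^2=10a^2$. So
\[
\chi(\mu H-\nu C)=a^2(\mu^2-5\mu\nu+5\nu^2).
\]
On an abelian surface effective divisors are nef. Moreover a divisor $G$ with $G^2>0$ and $G\cdot H>0$ is ample and satisfies $h^0(G)=\chi(G)$; see \cite[\S16]{Mu}. Put $\lambda=(5+\sqrt5)/2$. For integers $\mu,\nu\geq0$, not both zero, it follows that
\[
h^0(\mu H-\nu C)=\begin{cases}\chi(\mu H-\nu C)&\text{if }\mu>\lambda\nu,\\0&\text{otherwise.}\end{cases}
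\]
If $f$ is of quasi-polynomial type and $f(m)/m^3$ has a finite limit, that limit is rational. In each of two cases we exhibit a member of $\V$ for which it is irrational.

\emph{Case I: $c\geq3$.} Take $N$ as in \ref{pencil}. Then $\ell(\Gamma_m(N))$ lies in $\V$. As $K_Y=0$, \eqref{dimG} gives
\[
\lim_{m\rt\infty}\frac{\ell(\Gamma_m(N))}{m^3}=a^2\int_0^{1/\lambda}(1-5\xi+5\xi^2)\,d\xi=a^2\,\frac{5+\sqrt5}{60}.
\]

\emph{Case II: $d\geq4$.} Exchange the two sets of variables. Regard $R$ and $R'$ as modules over $k[x_1,x_2,x_3]$, and put
\[
N=\coker\Big(R'[t_1,t_2](0,-1)\xrightarrow{t_1s_1-t_2s_2}R[t_1,t_2]\Big).
\]
Then $\Gamma_m(N)$ is the cokernel of $R'\otimes D_{m+1}\rt R\otimes D_m$. By \eqref{sec}, the kernel of this map in degree $n$ is $H^0(nH-\nu C)$, where $\nu=m+2$. So
\begin{align*}
\HS(\Gamma_m(N))={}&(m+1)\HS(R)-(m+2)\HS(R')\\
&+\sum_{n\geq0}\chi(nH-\nu C)z^n-\sum_{0\leq n<\lambda\nu}\chi(nH-\nu C)z^n .
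\end{align*}
Applying $\ct$ to the first three terms gives a polynomial in $m$ of degree at most two. Therefore the sequence $\ct\HS(\Gamma_m(N))$, which lies in $\V$, satisfies
\[
\lim_{m\rt\infty}\frac{\ct\HS(\Gamma_m(N))}{m^3}=-a^2\int_0^\lambda(\xi^2-5\xi+5)\,d\xi=-a^2\,\frac{25-5\sqrt5}{12}.\qedhere
\]
\end{proof}

\section{Matrices of powers}

In this section we finish the proof of Theorem \ref{lower}. The tool is that $\V$ detects the cokernel of a matrix whose entries involve $m$-th powers.

\begin{proposition}\label{powers}
Let $P$ be a polynomial ring over $k$ in $n$ variables, where $0\leq n\leq d-3$. Let $g_1,\ldots,g_s\in P$ be nonzero forms of the same degree $\delta$. Let $\Psi_1,\ldots,\Psi_s\colon V\rt W$ be degree zero maps of finitely generated graded $P$-modules, with $V$ free. Put
\[
W^{[m]}=\coker\Big(\sum_\alpha g_\alpha^m\Psi_\alpha\Big).
\]
Then $m\mapsto\ct\big(z^m\HS(W^{[m]})\big)$ belongs to $\V$.
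\end{proposition}

\begin{proof}
Let $S'=P[w_1,w_2]$. Let $\mathcal H$ be the group generated by the sequences $m\mapsto\HS(\Gamma_m(N))$, $m\gg0$, for finitely generated bigraded $S'[t_1,t_2]$-modules $N$. Twisting $N$ shows that $\mathcal H$ is stable under shifts and under multiplication by $z$. By Corollary \ref{inV}, it suffices to show that $z^m\HS(W^{[m]})$ lies in $\mathcal H$.

On $\Pb^1_{S'}$, the difference $\HS(H^0(\wt N(-m-2)))-\HS(\Gamma_m(N))$ is additive in $N$. For free $N$ its first term vanishes when $m\gg0$. Taking a finite free resolution, we see that $\HS(H^0(\wt N(-m)))$ lies in $\mathcal H$ for every $N$. Since $H^0$ is left exact, we obtain:
\begin{itemize}
\item[$(*)$] For any bigraded map $N\rt N'$, the Hilbert series of the images of the maps $H^0(\wt N(-m))\rt H^0(\wt{N'}(-m))$ form a sequence in $\mathcal H$.
\end{itemize}

The pair $g_\alpha w_1,w_2^{\delta+1}$ is a regular sequence in $S'$. Its Rees algebra is
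\[
B_\alpha=S'[t_1,t_2]/(g_\alpha w_1t_2-w_2^{\delta+1}t_1).
\]
We have $S'_{g_\alpha w_1}\cap S'_{w_2}=S'$. Hence for $m\geq0$ the $S'$-module $H^0(\wt B_\alpha(-m))$ is free on the section
\[
\sigma_\alpha=(g_\alpha w_1/t_1)^m=(w_2^{\delta+1}/t_2)^m .
\]
Setting $w_2=t_2=0$ gives a map $\rho_\alpha\colon B_\alpha\rt P[w_1,t_1]$, which sends $\sigma_\alpha$ to $g_\alpha^m(w_1/t_1)^m$. Setting $w_1=t_1=0$ gives a map $\rho'_\alpha\colon B_\alpha\rt P[w_2,t_2]$, which sends $\sigma_\alpha$ to $(w_2^{\delta+1}/t_2)^m$.

Let $N_0=\bigoplus_\alpha B_\alpha\otimes_PV$. Let $N_1\subseteq N_0$ consist of the tuples whose components all have the same image in $V[w_2,t_2]$ under the maps $\rho_\alpha'\otimes1$. The sections of $\wt N_0(-m)$ are the tuples $(v_\alpha\sigma_\alpha)_\alpha$ with $v_\alpha\in V[w_1,w_2]$. Such a section belongs to $\wt N_1(-m)$ exactly when all the $v_\alpha$ are congruent modulo $w_1$.

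Now apply the map $\sum_\alpha\rho_\alpha\otimes\Psi_\alpha\colon N_0\rt W[w_1,t_1]$. Put
\[
U=\sum_\alpha g_\alpha^m\Psi_\alpha(V),\qquad U'=\Big(\sum_\alpha g_\alpha^m\Psi_\alpha\Big)(V).
\]
The sections of $\wt N_0(-m)$ have image $(w_1/t_1)^m\,U[w_1]$. Those of $\wt N_1(-m)$ have image $(w_1/t_1)^m(U'\oplus w_1U[w_1])$. By $(*)$, both
\[
\frac{z^m\HS(U)}{1-z}\qquad\text{and}\qquad z^m\HS(U')+\frac{z^{m+1}\HS(U)}{1-z}
\]
lie in $\mathcal H$. Hence so does $z^m\HS(U')$. The special case with $s=1$, $g_1=1$ and $\Psi_1$ surjective shows that $z^m\HS(W)$ lies in $\mathcal H$. Subtracting gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(3) for $(d,c)=(3,2)$]
Let $\tau\in k$ be transcendental over $\mathbb F_p$. Apply Proposition \ref{powers} with $n=0$ and
\[
W^{[m]}=k\big/\big((1+\tau)^m-\tau^m-1\big).
\]
For $m\geq1$, the element $(1+\tau)^m-\tau^m-1$ vanishes exactly when $m$ is a power of $p$. So $\V$ contains the indicator function of the powers of $p$, which is not of quasi-polynomial type.
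\end{proof}

\begin{para}
For part (4) we use a finite set of \emph{states} and some variables, called \emph{counters}. A \emph{configuration} is a product $\st p\alpha$ of a state and a monomial in the counters. A \emph{rule} $\st p\mu\lr\st q\nu$ allows a step between $\st p\mu\alpha$ and $\st q\nu\alpha$, in either direction, for any monomial $\alpha$.

Fix $m\geq1$ and counters $x,b_0,b_0',b_1,b_1',\ldots$. Call a monomial or configuration \emph{$r$-clean} if it involves no $b_l$ or $b_l'$ with $l<r$. For an $r$-clean counter $y$ we define a system of rules $\Sigma_r(y)$, going from a state $\st s$ to a state $\st f$.

The system $\Sigma_0(y)$ is the single rule $\st s\lr\st fy^m$. The system $\Sigma_{r+1}(y)$ has four distinguished states $\st s,\st p,\st q,\st f$. It consists of the rule $\st pb_r\lr\st qb_r'$ together with copies of
\[
\Sigma_r(b_r)\text{ from $\st s$ to $\st p$},\qquad\Sigma_r(y)\text{ from $\st q$ to $\st p$},\qquad\Sigma_r(b_r')\text{ from $\st f$ to $\st p$}.
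\]
All other states of the three copies are distinct. The set of states does not depend on $m$.
\end{para}

\begin{lemma}\label{machine}
In $\Sigma_r(y)$, the configurations $\st s\alpha$ and $\st f\alpha y^{m^{2^r}}$ are connected for every $r$-clean monomial $\alpha$. Conversely, suppose two distinct configurations with states in $\{\st s,\st f\}$ are connected, and one of them is $r$-clean. Then they form such a pair.
\end{lemma}

\begin{proof}
This is clear for $r=0$. Assume it for $r$, and write $\theta=m^{2^r}$, $b=b_r$ and $b'=b_r'$. Consider a path in $\Sigma_{r+1}(y)$ starting at an $(r+1)$-clean configuration in state $\st s$ or $\st f$. Cut it at its visits to $\st s,\st p,\st q,\st f$. By induction, the configurations at these visits are $r$-clean, and each piece either changes nothing or has the effect of one of the moves
\[
\st s\lr\st pb^\theta,\qquad\st pb\lr\st qb',\qquad\st q\lr\st py^\theta,\qquad\st f\lr\st pb'^{\,\theta}.
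\]
Conversely, each of these moves can be realized on $r$-clean configurations.

Write the starting configuration as $\st s\alpha$ or $\st f\alpha y^{\theta^2}$, allowing $y$ to have a negative exponent in $\alpha$. Consider the list
\[
\st s\alpha,\qquad\st p\alpha\,b^{\theta-l}b'^{\,l}y^{l\theta},\qquad\st q\alpha\,b^{\theta-l}b'^{\,l}y^{(l-1)\theta}\quad(0\leq l\leq\theta),\qquad\st f\alpha y^{\theta^2}.
\]
The members with nonnegative exponents form a set closed under the four moves. This proves the converse statement. If $\alpha$ is a monomial, then $\st s\alpha$ is joined to $\st f\alpha y^{\theta^2}$ by the first move, then $\theta$ repetitions of the second and third, and then the fourth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(4)]
If $2^r\leq c-1$ the assertion follows from part (1). So by \ref{V} it suffices to find a sequence in $\V$ bounded below by $m^{2^r}$.

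Take two copies of $\Sigma_r(x)$, one from $\st s$ to $\st f$ and one from $\st s'$ to $\st f$, sharing no other state. By Lemma \ref{machine}, the only configurations in the states $\st s,\st s',\st f$ that are connected to $\st s$ are $\st s$, $\st s'$ and $\st fx^{m^{2^r}}$. Every path from $\st s$ to $\st s'$ passes through the last of these. Add the rule $\st sy\lr\st s'y$ for each counter $y$. The new rules apply nowhere in the component of $\st s$, so that component is unchanged.

Let $P=k[h,x,b_0,b_0',\ldots,b_{r-1},b_{r-1}']$. It has $2r+2\leq d-3$ variables. Take the free $P$-module on the states, placed in degree zero. Let $W$ be its quotient by the relations $\st pb_l-\st qb_l'$ and $y(\st s-\st s')$ given by the rules that do not involve $m$. Let $W^{[m]}$ be the quotient of $W$ by the relations $\st ph^m-\st qy^m$, one for each remaining rule $\st p\lr\st qy^m$.

Put $\epsilon=\st s-\st s'\in W^{[m]}$. All variables other than $h$ kill $\epsilon$. Since the relations are differences of monomial terms, $h^a\epsilon=0$ holds exactly when $\st s$ and $\st s'$ are joined by a path whose configurations all have degree $\leq a$. Therefore
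\[
m^{2^r}\leq\ell(P\epsilon)<\infty .
\]
Both $W^{[m]}$ and $W^{[m]}/P\epsilon$ have the form required in Proposition \ref{powers}, with the variables of $P$ as the $g_\alpha$. Hence the sequence
\[
\ell(P\epsilon)=\ct\big(z^m\HS(W^{[m]})\big)-\ct\big(z^m\HS(W^{[m]}/P\epsilon)\big)
\]
belongs to $\V$.
\end{proof}

\end{document}
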